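\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Charge order in the extended Hubbard model on a two-leg ladder:\\
Proof for all fillings from quarter to half and the exact threshold $U=2t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the two-leg Hubbard ladder with nearest-neighbor repulsion $V$ has long-range checkerboard charge order for every $U>2t$ and sufficiently large $V$. The result holds for every ground state and every electron number between quarter and half filling, uniformly in the length of the ladder. It requires neither an excitation gap nor a small ratio $t/U$. The threshold is exact. At $V=\infty$ the quarter-filled ladder is phase separated for $0\le U<2t$ and has charge gap $U-2t$ for $U>2t$. For $U<2t$ and less than half filling, the order parameter stays away from saturation however large $V$ is.
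\end{abstract}

\maketitle

Electrons that repel each other on neighboring sites can lower their energy by occupying only one sublattice. Such charge order is observed in NaV$_2$O$_5$, which has been modeled by quarter-filled ladders~\cite{NaV}. Whether it survives in a single ladder is a delicate question. One domain wall suffices to destroy the order, its energy is finite, and it gains kinetic energy by moving. At general filling the walls also interact with gapless charge and spin excitations.

The simplest model for this problem is the extended Hubbard ladder. Using the density matrix renormalization group (DMRG), Vojta, Hetzel, and Noack~\cite{VHeN} found checkerboard order at large $V$ for $U=4t$ and $8t$ and for fillings from one quarter to one half. Vojta, H\"ubsch, and Noack~\cite{VHuN} then mapped out the quarter-filled case, which has also been treated by bosonization~\cite{OC}. They found phase separation below a line $U_{\rm PS}(V)$ that reaches about $2.4t$ near $V=8t$ and decreases at larger $V$. For a single chain, a mapping to free fermions gives $U_{\rm PS}(\infty)=4t$~\cite{PM,CSC}. On the ladder the corresponding fermions interact, exact solutions are known in limiting cases of the hopping amplitudes~\cite{CH}, and Ref.~\cite{VHuN} did not determine $U_{\rm PS}(\infty)$.

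The rigorous results known to us cover other regimes. Staggered order has been proved in two or more dimensions in the atomic limit~\cite{BJK}, for weak hopping at half filling~\cite{BK}, for weak hopping at temperatures bounded away from zero~\cite{FRU}, and by reflection positivity at half filling~\cite{Miyao}. Yin and Lucas~\cite{YL} prove symmetry breaking without a gap, but need an energy barrier that grows with the system, which a ladder lacks. Grover~\cite{Grover} has recently proved a charge gap for the half-filled Hubbard model at strong coupling without any assumption on the spin sector.

In this paper we prove the charge order found in Ref.~\cite{VHeN} for large $V$, extend it to all $U>2t$, and show that $U_{\rm PS}(\infty)=2t$.

The Hamiltonian is
\begin{align}
H={}&-t\sum_{\langle xy\rangle\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})
+U\sum_x n_{x\uparrow}n_{x\downarrow}\nonumber\\
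&+V\sum_{\langle xy\rangle}n_xn_y ,
\end{align}
with $t>0$. The sites are $x=(i,\alpha)$, where $i=1,\dots,L$ labels the rungs and $\alpha=1,2$ the legs, and the boundaries are open. We write $E(N)$ for the lowest energy with $N$ electrons and $\langle n\rangle=N/2L$. Let $o_x=1$ if site $x$ is occupied ($n_x\ge1$) and $o_x=0$ otherwise. The order is measured by
\begin{gather}
s_i=(-1)^i(o_{i1}-o_{i2}),\qquad \eta=\langle O^2\rangle/N^2,\\
O=\sum_i(-1)^i(n_{i1}-n_{i2}).
\end{gather}
For a state symmetric under exchange of the legs, $\eta$ is the normalized structure factor at $(\pi,\pi)$ of Ref.~\cite{VHeN}, averaged over all reference sites.

Our method is a Peierls argument in space and imaginary time. The division of space-time into good and bad cells comes from quantum Pirogov-Sinai theory~\cite{QPS}. From Ref.~\cite{Grover} and the earlier work of Aizenman {\it et al.}~\cite{ALSSY} we take two ideas: to fix only selected defects while summing everything else back into a propagator, and to rule out defects that extend through all of imaginary time. We add a sharp many-body bound on the kinetic energy of the defects, an estimate of the propagators that loses nothing at the cuts, and a way of working at fixed $N$ in a compressible state.

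We now state the results.

\medskip\noindent{\bf Theorem 1.}
{\it Let $0<\kappa\le t$, $\lambda\ge33$, and $\epsilon=e^{1-\lambda/3}$. Suppose that $L\ge6\lambda t/\kappa$ and
\begin{equation}
U\ge2t+\kappa,\qquad
V\ge\frac U2+2\times10^4\,\lambda^2e^{2\lambda}\,\frac{t^3}{\kappa^2}.
\label{hyp}
\end{equation}
(a) For every $L\le N\le2L$, every ground state with $N$ electrons satisfies, for all $i$ and $j$,
\begin{equation}
\langle s_is_j\rangle\ge1-600\epsilon,\qquad
\eta\ge(1-4800\epsilon)^2 .
\label{lro}
\end{equation}
(b) $|E(N+1)-E(N)-U|\le\kappa/8$ for $L\le N<2L$.

\noindent
(c) $E(L+j)+E(L-j)-2E(L)\ge j\kappa/8$ for $1\le j\le L$.

\noindent
If the repulsion across the two end rungs is doubled, $U/2$ can be replaced by $U/3$ in Eq.~(\ref{hyp}).}

\medskip
Already $\lambda=33$ gives $\langle s_is_j\rangle>0.97$ and $\eta>0.6$, and both tend to 1 as $V\to\infty$. By (c), the quarter-filled ladder is an insulator and is not phase separated. By (b), the charge gap $E(N+1)+E(N-1)-2E(N)$ averaged over $L<N<2L$ is at most $\kappa/[4(L-1)]$. The ordered state therefore cannot have a gap uniform in the filling, and the proof must work without one.

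\medskip\noindent{\bf Theorem 2.}
{\it (a) Let $V=\infty$. For $U\ge2t$, $L\ge13$, and $L\le N\le2L$, one has $E(N)=U(N-L)$, and the charge gap at quarter filling tends to $U-2t$ as $L\to\infty$. For $0\le U<2t$ there is a filling $n_1<1/2$ such that the limiting energy per site is linear in $\langle n\rangle$ on $[n_1,1]$. This energy is attained by a crystal of doubly occupied sites coexisting with a state of filling $n_1$ that has none.

\noindent
(b) Let $0\le U<2t$, and choose an integer $R$ with $\Delta=2t\cos[\pi/(R+1)]-U>0$. For all $V\ge U/2$ and $1/2\le\langle n\rangle<1$, the ground states satisfy
\begin{equation}
\limsup_{L\to\infty}\eta\le
1-\left[\frac{\Delta\,(1-\langle n\rangle)}{3t(R+1)\langle n\rangle}\right]^2 .
\label{conv}
\end{equation}}

To derive these results we measure energies from the perfect crystal. Set $K=H-U(N-L)=T+D$, where $T$ is the hopping term, and let $k(N)=E(N)-U(N-L)$. The {\it pattern} $\omega$ of a configuration is its set of occupied sites, and $P_\omega$ is the associated projector. A pattern records neither spins nor double occupancies. A {\it contact} is a bond with both sites occupied. Let $h$, $f$, and $v$ be the numbers of empty rungs, of rungs with both sites occupied (full rungs), and of contacts. Then
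\begin{equation}
D=U(h-f)+V\sum_{\langle xy\rangle}n_xn_y .
\end{equation}
A {\it link} is a pair of neighboring rungs. It is {\it perfect} if each rung has exactly one occupied site and the two lie on opposite legs. Across a perfect link $s_i=s_{i+1}=\pm1$, and an imperfect link contains an empty rung or a contact. A {\it crystal} is a configuration with only perfect links. On $R$ rungs it can hold any number of electrons from $R$ to $2R$, and it has $\langle K\rangle=0$.

A {\it step} is a nonzero operator $P_{\omega'}T_eP_\omega$, where $T_e$ is the hopping across a bond $e$. Its reverse is its adjoint. A step is {\it free} if it moves a single electron that has no occupied neighboring site before or after the move. Free steps have norm $t$ and preserve the set of contacts. All other steps are {\it hard}. They have norm at most $2t$, and $e$ shares a site with a contact of $\omega$ or of $\omega'$.

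We bound matrices that count steps by the Schur test. Give each step a weight $w>0$ and its reverse the weight $1/w$. Since $2\phi\phi'\le w\phi^2+\phi'^2/w$, the counting matrix is bounded as a quadratic form by the diagonal matrix of total outgoing weights.

The number $2t$ originates in the following lemma. An empty rung can act as a mobile antiphase wall~\cite{HZ} with kinetic energy down to $-2t$. Several walls gain further energy from hops across the rungs, and the lemma shows that this never brings the energy per wall below $-2t$.

\medskip\noindent{\bf Lemma 1.}
{\it On an open ladder of at least 13 rungs, the matrix ${\cal A}_0$ that counts the steps between contact-free patterns satisfies ${\cal A}_0\le2h$.}

\medskip\noindent{\it Proof.}
Call the occupied sites particles. Their number $m$ is conserved, and each rung holds at most one. If $m\le5$, there are at most $15$ steps and $h\ge8$, so unit weights suffice.

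Let $m\ge6$, and let $g_0,\dots,g_m$ be the numbers of empty rungs before, between, and after the particles. A particle can {\it hop} along its leg into an empty rung. It can {\it flip} across its rung if no neighboring rung is occupied. A gap of length one between particles on the same leg is {\it locked}: no hop into it is allowed. Give an interior particle $j$ the budget $g_{j-1}+g_j$, and the end particles the budgets $2g_0+g_1$ and $g_{m-1}+2g_m$. The budgets sum to $2h$. The {\it load} of a particle is the total weight of its steps.

For an interior particle, a hop that changes its gaps from $(g,1)$ to $(g+1,0)$ with $g\ge1$ gets weight $1/2$, as does its mirror image. Their reverses get weight 2, and all other steps weight 1. The largest possible loads are
\[
\begin{array}{c|cccccc}
\text{gaps}&0,0&0,1&0,{\ge}2&1,1&1,{\ge}2&{\ge}2,{\ge}2\\ \hline
\text{load}&0&1&2&2&5/2&3
\end{array}
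\]
and all are within budget. If one gap is locked, at least 1 of the budget is unused, unless the other gap is an unlocked gap of length one, in which case $1/2$ is unused.

For the first particle all weights are 1, with one exception. When $g_0=0$ and $g_1=1$ is unlocked, its hop and its flip get weight $1/2$, and their reverses weight 2. For $(g_0,g_1)=(0,0)$, $(0,1\text{ unlocked})$, $(0,{\ge}2)$, $({\ge}1,0)$, and $({\ge}1,{\ge}1)$, the loads are then at most $0,1,2,2,3$, again within budget.

In the remaining case, $g_0=0$ and $g_1$ is locked, and the load exceeds the budget by 1. The unused budget of particle 2 covers this unless $g_2=1$ is unlocked. In that situation we lower the weight of the flip of particle 2 to $1/2$, which leaves 1 unused. The reverse flip now has weight 2. It starts from $g_0=0$, $g_1=1$ unlocked, and $g_2$ locked, where particle 2 has load $5/2$ and budget 2. The excess is covered by particle 3, which has a locked gap. The right end is treated in the same way, and for $m\ge6$ it involves different particles. $\Box$

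\medskip
We next include contacts. Let $J$ be an interval of $|J|\ge13$ rungs, and let ${\cal A}$ and ${\cal B}$ count the free and the hard steps in $J$. For any $\zeta\ge1$,
\begin{equation}
{\cal A}\le2h+72v,\qquad {\cal B}\le15\zeta v+6|J|/\zeta .
\label{AB}
\end{equation}
For $v=0$ the first bound is Lemma 1. Otherwise fix the set of contacts and delete the rungs that meet it. Free steps act within the remaining contact-free segments, of which there are at most $v+1\le2v$. Lemma 1 applies to the long segments, and a segment of at most 12 rungs allows at most 36 steps.

For the second bound, note that a contact shares a site with at most five bonds, and that each bond allows at most three steps. Thus at most $15v$ hard steps from $\omega$ use a bond that meets a contact of $\omega$. There are at most $6|J|$ other hard steps, and their reverses are of the former kind. Give these others weight $1/\zeta$, their reverses weight $\zeta$, and all remaining steps weight 1.

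From now on we assume Eq.~(\ref{hyp}) and set
\begin{gather}
\delta=\kappa/4,\quad \tau=\lambda/\delta,\quad
\ell=\lceil5\lambda t/\kappa\rceil+1,\quad u=2t+\kappa,\nonumber\\
\zeta=24t\tau\ell e^\lambda,\qquad \Lambda=91t+30te^\lambda\zeta .
\end{gather}
Since $\ell\le6\lambda t/\kappa$, we have $L\ge\ell$ and $V':=V-\Lambda\ge U/2+u$. Let $D_J$ be the part of $D$ inside $J$. If $J$ has a full end rung only at an end of the ladder, then
\begin{equation}
D_J\ge uh+\Lambda v .
\label{D}
\end{equation}
Indeed, after subtracting the right side, each contact retains at least $V'$ and each empty rung retains $U-u$. A full rung collects $V'$ from its own contact. From each neighboring rung it collects either the $V'$ of one leg contact or, if that rung is empty, $(U-u)/2$. With $\mu=\min\{V',(U-u)/2\}$, this pays for its energy $-U$ provided that $V'+2\mu\ge U$ in the interior and $V'+\mu\ge U$ at an end. Both inequalities hold. If the end repulsion is doubled, the second can be replaced by $2V'+\mu\ge U$, and $V'\ge U/3+u$ suffices. This is the only place where the distinction between $U/2$ and $U/3$ enters.

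We now turn to imaginary time. Expand $e^{-\tau K}$ in powers of $T$ and insert the projectors $P_\omega$. This gives an absolutely convergent sum over {\it histories}, that is, sequences of steps with their times. Divide the ladder into $\bar b$ {\it blocks} of between $\ell$ and $2\ell$ rungs, and time into {\it slabs} of length $\tau$. A block in a given slab is a {\it cell}. A cell is {\it good} if every link touching the block is perfect throughout the slab, and {\it bad} otherwise.

Any step on one of the four bonds of a perfect link creates a contact in that link. Hence no step touches the block of a good cell, no electron crosses its boundaries, and the patterns of the two adjacent rungs are {\it pinned}, i.e., constant in time.

\medskip\noindent{\bf Lemma 2.}
{\it Let $J$ consist of $m$ consecutive blocks, with each end either pinned by a good cell or an end of the ladder. Let $W_J$ be the sum of the histories in $J$ for which all $m$ cells are bad. On the subspace with $N_J$ electrons,
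\begin{equation}
\|W_J\|\le\epsilon^m e^{-\delta\tau q_J},
\end{equation}
where $q_J$ is the distance of $N_J$ from $[\,|J|,2|J|\,]$.}

\medskip\noindent{\it Proof.}
Let $a=\ln(1+\kappa/4t)\ge\kappa/5t$. For a history with $n_{\rm f}$ free and $n_{\rm h}$ hard steps, put
\[
S=an_{\rm f}+\lambda n_{\rm h}+\delta\int(h+v),
\]
where the integral is over the slab. We claim that $S\ge\lambda m/3$. For a block $b$, let $b^+$ be the rungs of $J$ within distance $\ell$ of it. Each rung lies in at most three such sets, so it suffices to find a contribution $\lambda$ inside each $b^+$.

A hard step in $b^+$ provides it. Suppose there is none. At some time there is a contact or an empty rung within distance 1 of $b$. A contact then persists throughout the slab and contributes $\delta\tau=\lambda$. An empty rung can be followed forward and backward in time, since each free step touching it shifts it by one rung. Either it stays within distance $\ell-1$ of $b$ and contributes $\delta\tau$, or it makes at least $\ell-1$ free steps in $b^+$ and contributes $a(\ell-1)\ge\lambda$. This proves the claim.

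By Eq.~(\ref{D}), a history has norm at most $t^{n_{\rm f}}(2t)^{n_{\rm h}}\exp[-\int(uh+\Lambda v)]$. Also $q_J\le h+2v$ at all times, because $|J|-h\le N_J\le2|J|+2f$. We multiply the norm bound by the factors $e^{S-\lambda m/3}$ and $\exp[\delta\int(h+2v)-\delta\tau q_J]$, both at least 1, and then drop the condition that the cells be bad. This yields
\[
\|P_{\omega'}W_JP_\omega\|\le e^{-\lambda m/3-\delta\tau q_J}(e^{\tau G})_{\omega'\omega},
\]
\[
G=te^a{\cal A}+2te^\lambda{\cal B}-(u-2\delta)h-(\Lambda-3\delta)v .
\]
Now insert Eq.~(\ref{AB}). The terms in $h$ cancel, since $2te^a=u-2\delta$. The coefficient of $v$ is at most $90t+30te^\lambda\zeta+3\delta-\Lambda\le0$. Therefore $G\le12te^\lambda|J|/\zeta\le m/\tau$. The norm of $W_J$ is at most that of the matrix of its block norms, and the lemma follows. $\Box$

\medskip
The rest of the ladder is controlled by the variational principle. Call a function $p$ on the integers a {\it penalty} if $|p(N)-p(N')|\le\delta|N-N'|$. Consider one slab and two disjoint sets of blocks $X$ and $Y$, such that every block adjacent to $X$ belongs to $X\cup Y$. Let $\Theta(X,Y)$ be the sum of all histories in which the cells of $X$ are bad and those of $Y$ are good. No condition is imposed elsewhere.

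\medskip\noindent{\bf Lemma 3.}
{\it If $N$ minimizes $k+p$ for some penalty $p$, then on the $N$-electron space
\begin{equation}
\|\Theta(X,Y)\|\le e^{-\tau k(N)}\epsilon^{|X|}.
\label{slab}
\end{equation}
On the subspace where some block of $Y$ contains a singly occupied site, the bound also holds with an extra factor $e^{-\tau[p(N)-p(N+1)]}$. For a doubly occupied site, it holds with an extra factor $e^{-\tau[p(N)-p(N-1)]}$.}

\medskip\noindent{\it Proof.}
The ladder splits into pieces: the blocks of $Y$, the maximal runs $J$ of $X$, and the maximal runs $I$ of the remaining blocks. Every link between two pieces is perfect, so it carries no step and no interaction energy. Fix the pattern of each block of $Y$ and the electron number of each piece. These data label orthogonal subspaces that $\Theta$ preserves.

On each subspace $\Theta$ is a tensor product, since all operators involved are even in the fermions. A block of $Y$ contributes the identity and a run $J$ contributes $W_J$. A run $I$ contributes $e^{-\tau K_I}$, where $K_I$ is the Hamiltonian of $I$ compressed to the pinned end patterns. If $k_I$ is its lowest eigenvalue at the given electron number, the norm is at most
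\[
\epsilon^{|X|}\exp\Big[-\tau\Big(\sum_Ik_I+\delta\sum_Jq_J\Big)\Big].
\]

We now build a product trial state. Put each $I$ in its lowest state. Fill each block of $Y$ with a crystal of the same electron number, and each $J$ with a crystal whose electron number is as close to $N_J$ as possible. Going from left to right, exchange the legs of a piece whenever this is needed to make the next link perfect. The exchange does not alter the energy of the piece. The hopping between pieces has zero expectation value, because each has a definite electron number.

The trial energy is thus exactly $\sum_Ik_I$, and the electron number $N'$ obeys $|N'-N|\le\sum_Jq_J$. Hence
\begin{align*}
\sum_Ik_I\ge k(N')&\ge k(N)+p(N)-p(N')\\
&\ge k(N)-\delta\sum_Jq_J ,
\end{align*}
which gives Eq.~(\ref{slab}). If a block of $Y$ has a singly (doubly) occupied site, we put one electron more (fewer) into its crystal and compare $p(N')$ with $p(N\pm1)$ instead. $\Box$

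\medskip
To use Lemma 3 we must show that every $N$ between $L$ and $2L$ is such a minimizer. Call two cells {\it adjacent} if they share a side or a corner. By traversing a spanning tree, one sees that at most $64^n$ connected sets of at most $n$ cells contain a given cell. Note also that $128\sqrt\epsilon<1$.

\medskip\noindent{\bf Lemma 4.}
{\it If $N$ minimizes $k+p$ for a penalty $p$, none of the following can hold:

\noindent(i) $N<2L$ and $p(N+1)\le p(N)-\delta/2$;

\noindent(ii) $N>L$ and $p(N-1)\le p(N)-\delta/2$;

\noindent(iii) $N<L$.}

\medskip\noindent{\it Proof.}
Let $n_i=n_{i1}+n_{i2}$. In the three cases let $\Phi_b$ be the sum of $2-n_i$, $n_i-1$, and $1-n_i$, respectively, over the first $b$ blocks. Put $\chi_b=1$ if $\Phi_b\ge1$ and $\chi_b=0$ otherwise. Then $\chi_0=0$ and $\chi_{\bar b}=1$.

For a ground state $\psi$, expand
\[
1=e^{M\tau k(N)}\langle\psi|e^{-M\tau K}|\psi\rangle
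\]
into histories on $M$ slabs, and also resolve the occupation numbers at the slab boundaries. In a good cell $\chi_{b-1}$ and $\chi_b$ are conserved. Call a good cell {\it crossing} if they differ. Call a cell {\it active} if it is bad or crossing, and let $\Gamma$ be the set of active cells connected to the first slab through active cells.

We claim that in every slab $r$
\begin{equation}
\sum_{b:\,(b,r)\in\Gamma}(\chi_b-\chi_{b-1})=1 .
\label{wind}
\end{equation}
In the first slab the omitted terms vanish, so the sum telescopes to 1. The sum has the same value at the beginning and the end of a slab, because each run of $\Gamma$ is bounded by good cells or by the ends of the ladder. Finally, a block that belongs to $\Gamma$ in just one of two consecutive slabs is inactive in the other, so its term vanishes at their common time. This proves Eq.~(\ref{wind}). In particular $|\Gamma|\ge M$.

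Let $\Gamma$ have $x$ bad and $y$ crossing cells in a given slab. In cases (i) and (ii), $\Phi_b\ge\Phi_{b-1}$ in a good cell. A crossing cell therefore contributes $+1$ to Eq.~(\ref{wind}), so that $y\le x+1$. It also contains a singly occupied site in case (i) and a doubly occupied site in case (ii). In case (iii) a crossing cell contributes $-1$, so that $y<x$.

Now fix $\Gamma$ and the type of each of its cells. This amounts to prescribing these types and requiring that all other cells adjacent to $\Gamma$ or in the first slab be inactive. In each slab, the sum over histories is then an operator $\Theta(X,Y)$ times a projector on conserved electron numbers. By Lemma 3 its norm is at most $e^{-\tau k(N)}\epsilon^x$. If $y\ge1$ in case (i) or (ii), there is a further factor $e^{-\lambda/2}\le\epsilon$. In all cases the norm is at most $e^{-\tau k(N)}\epsilon^{(x+y)/2}$.

The union of $\Gamma$ with the first slab is connected. Hence there are at most $2^{\bar b}64^{n+\bar b}$ sets $\Gamma$ of size $n$, each with $2^n$ choices of types. We obtain
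\[
1\le128^{\bar b}\sum_{n\ge M}(128\sqrt\epsilon)^n ,
\]
which is false for large $M$. $\Box$

\medskip\noindent{\it Proof of Theorem 1.}
For $L\le N_0\le2L$, take $p(N)=\frac\delta2|N-N_0|$. By cases (i) and (ii) of Lemma 4, the only minimizer of $k+p$ is $N_0$. Thus Eq.~(\ref{slab}) holds at every filling in question, and $k(N)\ge k(N_0)-\frac\delta2|N-N_0|$ for all $N$. This gives (b).

Next take $p(N)=\frac\delta2(N-L)$ for $N\ge L$ and $p(N)=\delta(N-L)$ for $N<L$. By cases (ii) and (iii), the minimizer is $L$. Hence $k(L+j)\ge k(L)-j\delta/2$ and $k(L-j)\ge k(L)+j\delta$, which gives (c).

For (a) it suffices to treat $i<j$, since $s_i^2\ge s_is_j$. For any ground state $\psi$, expand
\[
\langle s_is_j\rangle=e^{2M\tau k(N)}
\langle\psi|e^{-M\tau K}s_is_j\,e^{-M\tau K}|\psi\rangle
\]
into histories on the slabs $r=-M+1,\dots,M$, with $s_is_j$ acting at the beginning of slab 1. A {\it cluster} $\gamma$ is a connected component of the set of bad cells, and $\gamma_r$ denotes its rungs in slab $r$. For a set $Z$ of rungs, let $\pi(Z)$ be the product of $s_{\min I}s_{\max I}$ over the maximal intervals $I$ of $Z$. Since $s$ is constant and nonzero across perfect links, every history satisfies
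\begin{equation}
s_is_j=\prod_\gamma\pi_\gamma,\qquad
\pi_\gamma=\pi(\gamma_1\cap[i,j]),
\label{prod}
\end{equation}
with both sides evaluated at the beginning of slab 1.

Call $\gamma$ {\it relevant} if it meets every slab, or if it meets both slab 1 and one of the two columns of cells that contain $i$ and $j$. We claim that $\pi_\gamma=1$ for all other clusters. This is clear if $\gamma_1\cap[i,j]$ is empty. Otherwise $\gamma$ lies strictly between the two columns and misses some slab.

For such a cluster $\pi(\gamma_r)$ is constant during slab $r$, since the ends of its intervals are pinned. At the common time of slabs $r$ and $r+1$, a block in just one of $\gamma_r$ and $\gamma_{r+1}$ touches only perfect links, and adding such a block to a set does not change $\pi$. Thus $\pi(\gamma_r)=\pi(\gamma_r\cup\gamma_{r+1})=\pi(\gamma_{r+1})$. In a slab that $\gamma$ misses this quantity is 1, which proves the claim.

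Histories carry signs, so we cannot use a union bound. Instead we write Eq.~(\ref{prod}) as
\[
s_is_j-1=\sum_{{\cal S}\neq\emptyset}\;\prod_{\gamma\in{\cal S}}(\pi_\gamma-1),
\]
where ${\cal S}$ runs over the sets of relevant clusters of the history. We fix ${\cal S}$ and sum over all histories in which its members are clusters. This requires only that their cells be bad and that the adjacent cells be good. The sum is therefore a product of operators $\Theta(X,Y)$, with one diagonal operator of norm at most $2^{|{\cal S}|}$ inserted. Lemma 3 gives
\[
|\langle s_is_j\rangle-1|\le\exp\Big(2\sum_{\gamma\ \rm relevant}\epsilon^{|\gamma|}\Big)-1 .
\]
The clusters that meet every slab contribute at most $\bar b\sum_{n\ge2M}(64\epsilon)^n$ to the sum, which vanishes as $M\to\infty$. Any other relevant cluster of size $n$ contains one of at most $4n$ cells of the two columns. Since $\epsilon\le e^{-10}$,
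\[
1-\langle s_is_j\rangle\le\exp\Big[8\sum_{n\ge1}n(64\epsilon)^n\Big]-1\le600\epsilon .
\]
Finally, let $\nu$ be the number of rungs with $s_1s_i\ne1$. Then $\langle\nu\rangle\le600\epsilon L$. A rung holds at most four electrons, so $|O|\ge s_1O\ge N-8\nu$. With $L\le N$ this gives $\langle|O|\rangle\ge(1-4800\epsilon)N$, and hence the bound on $\eta$. $\Box$

\medskip\noindent{\it Proof of Theorem 2.}
We use the following trial state. On a segment of $R$ rungs, place $R-1$ spin-up electrons on distinct rungs, with successive electrons on opposite legs and the first on a fixed leg. The empty rung moves on an open chain of $R$ positions, and its lowest standing wave has $\langle K\rangle=U-2t\cos[\pi/(R+1)]=-\Delta$. Each end rung is empty or occupied on a fixed leg. After suitable leg exchanges, such segments can be joined to each other and to crystals without creating contacts.

(a) At $V=\infty$ only contact-free patterns occur. All steps are free, and Lemma 1 gives $\langle K\rangle\ge(U-2t)\langle h\rangle$. For $U\ge2t$ the crystals therefore attain $k(N)=0$ for $L\le N\le2L$. With $N=L-1$ there is at least one empty rung, so
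\[
U-2t\le k(L-1)\le U-2t\cos[\pi/(L+1)] .
\]
This determines the gap.

Now let $0\le U<2t$. Let $k_0(\rho)$ be the limiting lowest value of $K$ per rung for $\rho\le1$ electrons per rung and no double occupancies. The limit exists and is continuous by the usual subadditivity argument, because cutting the ladder and inserting an empty rung changes the energy by a bounded amount. The trial state shows that $k_0(1-1/R)\le-\Delta/R<0$.

Doubly occupied sites are conserved and immobile, and they cut the ladder into segments. We can delete their rungs and join the segments, exchanging legs as needed, at no cost in energy. Conversely, they can be placed in a single crystal at one end at a bounded cost. If they take up a fraction $d$ of the rungs, then $(1-d)(2-\rho)=2-2\langle n\rangle$. Minimizing over $d$ gives
\[
\lim_{L\to\infty}\frac{k(N)}L=2(1-\langle n\rangle)
\min_{\rho\le\min\{1,2\langle n\rangle\}}\frac{k_0(\rho)}{2-\rho}.
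\]
The minimum over $[0,1]$ is negative and $k_0(1)=0$, so it is attained at some $\rho_1<1$. The statement follows with $n_1=\rho_1/2$.

(b) Use $m=\lfloor(2L-N)/(R+1)\rfloor$ trial segments. The remaining electrons fit into a crystal on the remaining rungs, so $k(N)\le-m\Delta$. On the other hand, $D\ge0$ for $V\ge U/2$, by the proof of Eq.~(\ref{D}) with $u=\Lambda=0$.

Let $N_\pm=(N\pm O)/2$ be the electron numbers on the two sublattices, and let $\psi_j$ be the component of the ground state with $N_-=j$. Each site has at most three neighbors, so the Cauchy-Schwarz inequality gives
\[
|\langle\psi_{j+1}|T|\psi_j\rangle|\le3t\sqrt{(j+1)(N-j)}\,\|\psi_{j+1}\|\,\|\psi_j\| .
\]
Summing over $j$, we find
\[
m\Delta\le|\langle T\rangle|\le6t\sqrt{\langle N_+N_-\rangle+N}
=3tN\sqrt{1-\eta+4/N}.
\]
The limit $L\to\infty$ yields Eq.~(\ref{conv}). $\Box$

\medskip
In summary, the ladder at large $V$ behaves as follows. For $U>2t$, every ground state between quarter and half filling has long-range checkerboard order, which saturates as $V\to\infty$, and the quarter-filled state is insulating. For $U<2t$, mobile domain walls lower the energy, saturation is impossible below half filling, and the $V=\infty$ ladder phase separates. This fixes the end point of the phase separation line of Ref.~\cite{VHuN} at half the value for a chain. It is consistent with the return of the ordered insulator observed there for $U=2.2t$ and $V>13.5t$. With the modified end rungs, the ordered region also extends at large $U$ to within a constant times $t$ of the line $V=U/3$, the half-filling boundary found in Ref.~\cite{VHeN}.

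Several questions remain. The constant in Eq.~(\ref{hyp}) is enormous, so the proof does not reach the couplings $V\approx3t$ at which DMRG locates the transition, and it says nothing about the order of the transition or the tricritical points. For $U<2t$ we have proved phase separation only at $V=\infty$, and Eq.~(\ref{conv}) does not imply that the charge order vanishes there. The borderline case $U=2t$ at finite $V$ and the ferromagnetism reported in Ref.~\cite{VHeN} are also left open.

\begin{thebibliography}{99}
\bibitem{NaV} H. Smolinski {\it et al.}, Phys. Rev. Lett. {\bf 80}, 5164 (1998); H. Seo and H. Fukuyama, J. Phys. Soc. Jpn. {\bf 67}, 2602 (1998).
\bibitem{VHeN} M. Vojta, R. E. Hetzel, and R. M. Noack, Phys. Rev. B {\bf 60}, R8417 (1999); cond-mat/9906101.
\bibitem{VHuN} M. Vojta, A. H\"ubsch, and R. M. Noack, Phys. Rev. B {\bf 63}, 045105 (2001); cond-mat/0008068.
\bibitem{OC} E. Orignac and R. Citro, Eur. Phys. J. B {\bf 33}, 419 (2003).
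\bibitem{PM} K. Penc and F. Mila, Phys. Rev. B {\bf 49}, 9670 (1994).
\bibitem{CSC} R. T. Clay, A. W. Sandvik, and D. K. Campbell, Phys. Rev. B {\bf 59}, 4665 (1999).
\bibitem{CH} S.-A. Cheong and C. L. Henley, Phys. Rev. B {\bf 80}, 165124 (2009).
\bibitem{BJK} C. Borgs, J. J\k{e}drzejewski, and R. Koteck\'y, J. Phys. A {\bf 29}, 733 (1996).
\bibitem{BK} C. Borgs and R. Koteck\'y, Commun. Math. Phys. {\bf 208}, 575 (2000).
\bibitem{FRU} J. Fr\"ohlich, L. Rey-Bellet, and D. Ueltschi, Commun. Math. Phys. {\bf 224}, 33 (2001).
\bibitem{Miyao} T. Miyao, arXiv:1601.00765.
\bibitem{YL} C. Yin and A. Lucas, arXiv:2603.13212.
\bibitem{Grover} T. Grover, arXiv:2612.19847.
\bibitem{QPS} C. Borgs, R. Koteck\'y, and D. Ueltschi, Commun. Math. Phys. {\bf 181}, 409 (1996); N. Datta, R. Fern\'andez, and J. Fr\"ohlich, J. Stat. Phys. {\bf 84}, 455 (1996).
\bibitem{ALSSY} M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A {\bf 70}, 023612 (2004).
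\bibitem{HZ} For holes forming antiphase walls at infinite repulsion, see C. L. Henley and N.-G. Zhang, cond-mat/0001411.
\end{thebibliography}

\end{document}
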